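\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\def\A{\mathbb{A}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\O{\mathcal{O}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\e{\epsilon}
\def\ini{\operatorname{in}}
\def\st{\operatorname{st}}
\def\ns{{}^{*}}

\title[Rado's theorem on number fields]{Rado's theorem for non-diagonal equations on number fields and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an analog of Rado's theorem for non-linear homogeneous systems, in which all the variables receive the same color. Let $V$ be a smooth complete intersection of forms of degrees $d_1,\dots,d_r$, with algebraic coefficients, in at least $3+\sum_i d_i(d_i+1)/2$ variables, and suppose that $V$ lies on no diagonal hypersurface. Then $V$ is partition regular over the ring of integers of some number field if and only if some initial degeneration of $V$ contains $(1,\dots,1)$. In that case every set of positive multiplicative density contains a solution. The proof combines higher order Fourier analysis on rings of integers with the geometry of rationally connected varieties.

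As applications: (1) a single form in this range is partition regular over some ring of integers exactly when its coefficients on some face of its Newton polytope sum to zero; (2) for all these systems, partition regularity over $\C$ implies density regularity over one number field, independent of the number of colors; (3) we obtain density regular quadratic equations in four variables over $\Z$ which have no constant solutions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Rado's theorem on number fields}
Let $K\subseteq\C$ be a number field and $\O_K$ its ring of integers. A set $E\subseteq\O_K\setminus\{0\}$ has \emph{positive multiplicative density} if $\limsup_n|E\cap\Phi_n|/|\Phi_n|>0$ for some F{\o}lner sequence $(\Phi_n)$ of the group $K^{\times}$.

\begin{defn}[Partition and density regularity]
Let $V\subseteq\P^{s-1}$ be a complex projective variety. A \emph{solution} of $V$ in $E\subseteq\C^{\times}$ is a tuple in $E^s$, with pairwise distinct entries, which represents a point of $V$. We call $V$ \emph{partition regular} over a ring $R\subseteq\C$ if every finite partition of $R\setminus\{0\}$ has a cell containing a solution. We call $V$ \emph{density regular} over $\O_K$ if every set of positive multiplicative density contains a solution.
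\end{defn}

Clearing denominators moves a F{\o}lner sequence into $\O_K$, so density regularity implies partition regularity.

Rado \cite{R} characterized the linear systems with monochromatic solutions. For one equation, the condition is that some of the coefficients sum to zero. Chow, Lindqvist and Prendiville \cite{CLP} showed that the same condition governs diagonal equations $\sum_jc_jx_j^d=0$ over $\Z$ in at least $s_0(d)$ variables, where $s_0(2)=5$, $s_0(3)=8$ and $s_0(d)=(1+o(1))d\log d$. For non-diagonal equations, necessary conditions were found by Di Nasso and Luperi Baglini \cite{DL} and by Barrett, Lupini and Moreira \cite{BLM}. Positive results have concerned special classes, such as translation invariant quadratic forms \cite{Ke,Z}.

Another line of work, started by Frantzikinakis and Host \cite{FH}, averages over multiplicative F{\o}lner sequences. Sun \cite{S} carried it to arbitrary number fields and showed that many equations become tractable after a finite extension of the ground field; see also \cite{FKM,DFKS}. As pointed out in \cite[Remark 10.3]{S}, that method colors only two variables, and needs both of them to be parametrized by products of linear forms. This leaves the following question.

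\begin{ques}[Rado's problem on number fields]\label{q}
Which homogeneous systems are partition regular, in all their variables, over the ring of integers of some number field?
\end{ques}

For a polynomial $P=\sum_mc_mx^m$ and $w\in\Z^s$, let $\ini_w(P)$ be the sum of those terms of $P$ for which $w\cdot m$ is smallest.

\begin{defn}[Rado's condition and non-diagonal varieties]
We say that $V$ satisfies \emph{Rado's condition} if there is $w\in\Z^s$ such that $\ini_w(P)(1,\dots,1)=0$ for every $P$ in the ideal of $V$. We say that $V$ is \emph{non-diagonal} if its ideal contains no non-zero form $\sum_jc_jx_j^e$ with $e\geq1$.
\end{defn}

For a linear equation this is the condition found by Rado. Our main result answers Question \ref{q} for all smooth non-diagonal systems whose number of variables is at least quadratic in the degrees.

\begin{thm}[Rado's theorem for non-diagonal systems]\label{main}
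Let $V\subseteq\P^{s-1}$ be a smooth non-diagonal complete intersection of $r\geq1$ forms of degrees $d_1,\dots,d_r$ with algebraic coefficients, and suppose that
\begin{equation}\label{range}
s\geq3+\sum_{i=1}^r\frac{d_i(d_i+1)}2 .
\end{equation}
The following are equivalent:
\begin{enumerate}[(i)]
\item $V$ is partition regular over $\C$;
\item $V$ is partition regular over $\O_K$ for some number field $K$;
\item there is a number field $K_0$ such that $V$ is density regular over $\O_K$ for every number field $K\supseteq K_0$;
\item $V$ satisfies Rado's condition.
\end{enumerate}
\end{thm}

We deduce it from a statement on patterns, which needs no extension of the field.

\begin{thm}[Recurrence along families of lines]\label{pattern}
Let $K$ be a number field, $s\geq2$, and $a_j,b_j\in K[t]$ for $1\leq j\leq s$. Put $L_j(x,y,t):=a_j(t)x+b_j(t)y$. Suppose that
\begin{enumerate}[(a)]
\item each $a_j$ is monic;
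\item $a_j$ and $b_j$ are coprime for each $j$;
\item $a_ib_j\neq a_jb_i$ for $i\neq j$;
\item $L_1^e,\dots,L_s^e\in K[x,y,t]$ are linearly independent over $K$ for each $1\leq e\leq s-1$.
\end{enumerate}
If $E\subseteq\O_K\setminus\{0\}$ has positive multiplicative density, then there are $x,y,t\in K$ such that the $L_j(x,y,t)$ are pairwise distinct elements of $E$.
\end{thm}

\begin{rem}
Some lower bound on $s$ is needed in Theorem \ref{main}. By Faltings' theorem, a smooth plane quartic through $(1,1,1)$ has finitely many $K$-points, so it is partition regular over no $\O_K$. Diagonal equations must be excluded from (iii). Indeed, suppose $c_j\in\Z$ and $\sum_jc_j\neq0$, and let $\psi$ be a Haar random additive character of $K$. For a suitable arc $J$, the set $\{z\colon\psi(z^d)\in J\}$ contains no solution of $\sum_jc_jx_j^d=0$, and with positive probability it has positive multiplicative density.
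\end{rem}

\subsection{Applications}

\subsubsection{A criterion for a single form}
For one equation, Rado's condition can be read off the coefficients.

\begin{cor}[Newton polytope criterion]\label{form}
Let $P$ be a non-singular form of degree $d\geq2$ in $s\geq3+d(d+1)/2$ variables, with algebraic coefficients, which is not of the shape $\sum_jc_jx_j^d$. Then $P=0$ is partition regular over some $\O_K$ if and only if the coefficients of $P$ on some non-empty face of its Newton polytope sum to zero. The same holds for density regularity.
\end{cor}

The polytope counts as a face of itself. If every $x_j^d$ occurs in $P$, the criterion says that $P$ vanishes at a non-zero vector in $\{0,1\}^s$. Together with \cite{CLP}, Corollary \ref{form} answers Question \ref{q} for every non-singular integral form in at least $\max\{3+d(d+1)/2,\,s_0(d)\}$ variables.

\begin{ex}
The cubic
$$x_1^3=x_2^3+\dots+x_9^3+(x_3+\dots+x_9)^3$$
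is non-singular and vanishes at $(1,1,0,\dots,0)$. So it is density regular over some $\O_K$.
\end{ex}

\subsubsection{Equations over the integers}
When the lines can be written down, Theorem \ref{pattern} works over the ground field and in fewer variables.

\begin{cor}\label{four}
The equation $x_1^2-x_2^2=x_3^2+3x_3x_4+2x_4^2$ is density regular over $\Z$.
\end{cor}

\subsection{Methods and organization}
Sections \ref{s:ag} and \ref{s:eq} contain the background from algebraic geometry and from the theory of nilsequences.

In Section \ref{s:surf} we turn Rado's condition into a ruled surface in $V$ satisfying (a)--(d). Rado's condition gives a formal arc in $V$ with all leading coefficients equal to $1$. We extend a jet of this arc to a rational curve $a(t)$. The inequality \eqref{range} then lets us choose a line of $V$ through $a(t)$ which depends rationally on $t$.

In Section \ref{s:av} we count solutions on these lines. On each line the count is controlled by a Gowers norm, so $E$ may be replaced by nilsequences. These can obstruct solutions on any one line, but by (d) a given nilsequence is an obstruction only for a few values of $t$. After averaging over $t$, only the densities of $E$ in residue classes and small cubes remain. Conditions (a) and (b) identify the resulting expression with a multiple correlation for one measure preserving transformation, to which Szemer\'edi's theorem applies. The proofs are completed in Section \ref{s:pr}.

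\begin{rem}[Relation to the literature]
The averaging over multiplicative F{\o}lner sets comes from \cite{FH}, and the idea of enlarging the number field from \cite{S}. Lemma \ref{structure} is an averaged form of the arithmetic regularity lemma \cite{GT2}. Condition (d) is modeled on the power independence condition of Gowers and Wolf \cite{GW}. Proposition \ref{nec} is a version, for systems over $\C$, of the necessary conditions in \cite{DL,BLM}. The new ingredients are Theorem \ref{surface} and Proposition \ref{nil}.
\end{rem}

\subsection{Open questions}
We do not control the field $K_0$, and we treat neither systems with diagonal relations nor varieties which contain no lines. In particular, this paper proves nothing about $ax^2+by^2=cz^2$.

\begin{ques}
Are (ii) and (iv) of Theorem \ref{main} equivalent for every smooth complete intersection with all $d_i\geq2$ and $s>\sum_id_i$?
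\end{ques}

\subsection{Notations}
\begin{itemize}
\item $[N]:=\{1,\dots,N\}$, and $\E$ denotes the average over a finite set.
\item We write $\O:=\O_K$ and $D:=[K:\Q]$. An integral basis identifies $\O$ with $\Z^D$, $K$ with $\Q^D$, and $K\otimes\R$ with $\R^D$. On these, $|\cdot|$ is the supremum norm.
\item $\|h\|_{U^s([N]^D)}$ is the Gowers norm, normalized so that the constant $1$ has norm $1$. Lipschitz norms include the supremum norm.
\end{itemize}

\section{Ingredients from algebraic geometry}\label{s:ag}
In this section all varieties are over $\C$.

\subsection{Rado's condition and arcs}

\begin{lem}[Arcs with leading coefficients 1]\label{arc}
If $V$ satisfies Rado's condition, then $V$ has a $\C[[\tau]]$-point whose coordinates are $\tau^{v_j}(1+O(\tau))$, for some integers $v_j$ with $\min_jv_j=0$.
\end{lem}
\begin{proof}
Let $W\subseteq\A^1\times\A^s$ be the closure of the set of $(u,x)$ such that $u\neq0$ and $(u^{w_j}x_j)_j$ lies in the cone over $V$. The fiber of $W$ over $u=0$ is the zero set of the $w$-initial ideal \cite[Theorem 15.17]{E}, so it contains $(1,\dots,1)$. Take a curve in $W$ through this point which is not contained in $\{u=0\}$, and normalize it. We get power series $u=\tau^m$ and $x_j=1+O(\tau)$. It remains to divide $(u^{w_j}x_j)_j$ by a power of $\tau$.
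\end{proof}

\subsection{Sections of rationally connected fibrations}
A smooth complete intersection of positive dimension in $\P^n$, whose degrees sum to at most $n$, is Fano and hence rationally connected \cite[V.2]{Ko}.

\begin{thm}[Graber--Harris--Starr \cite{GHS}, Hassett--Tschinkel \cite{HT}]\label{WA}
Let $Y$ be a smooth irreducible projective variety and $\pi\colon Y\to\P^1$ a surjective morphism with rationally connected general fiber. Then $\pi$ has a section. Moreover, finite jets of the section may be prescribed at finitely many points over which the fibers are smooth.
\end{thm}

\begin{lem}[Avoiding codimension two]\label{section}
In this setting, let $B\subseteq Y$ be closed of codimension at least $2$. Let $t_1,\dots,t_m\in\A^1$, $m\geq1$, be distinct points with smooth fibers, and let $U\subseteq\prod_iY_{t_i}$ be open and non-empty. Then there is a section $\sigma$ with $\sigma(\A^1)\cap B=\emptyset$ and $(\sigma(t_i))_i\in U$. If $Y_\infty$ is smooth, a finite jet of $\sigma$ at $\infty$ may also be prescribed.
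\end{lem}
\begin{proof}
Let $\ell\geq0$ be the length of the prescribed jet. The sections with this jet form countably many irreducible families. By Theorem \ref{WA}, their values at $t_1,\dots,t_m$ cover the irreducible variety $\prod_iY_{t_i}$. So one irreducible component $\mathcal H$ of the space of these sections dominates it.

Let $\sigma\in\mathcal H$ be general. By generic smoothness, the global sections of $\mathcal N:=\sigma^*T_{Y/\P^1}(-\ell\cdot\infty)$ generate $\mathcal N$ at $t_1$. Hence $\mathcal N$ is a sum of line bundles of non-negative degree, so it is globally generated and $H^1(\mathcal N)=0$. After shrinking $\mathcal H$, the evaluation map $\mathcal H\times\A^1\to Y$ is therefore smooth. The preimage of $B$ has codimension at least $2$ and cannot dominate $\mathcal H$. So a general member of $\mathcal H$ has the required properties.
\end{proof}

\subsection{Lines on complete intersections}\label{s:lines}
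A line in a smooth variety is \emph{free} if its normal bundle is globally generated. We use the following facts from \cite[II.3 and V.4]{Ko}.
\begin{itemize}
\item In a smooth quasi-projective variety, every line through a general point is free.
\item A general deformation of a free line passes through a general point, and misses any given closed set of codimension at least $2$.
\item Let $V\subseteq\P^{s-1}$ be a complete intersection of degrees $d_1,\dots,d_r$, and $x\in V$. The lines of $V$ through $x$ form a subscheme $\mathcal L_x\subseteq\P^{s-2}$, defined by equations of degrees $1,2,\dots,d_i$ for $1\leq i\leq r$. At a free line in the smooth locus of $V$, these $\sum_id_i$ equations have independent differentials.
\end{itemize}

\begin{lem}[Coordinate sections]\label{coord}
Let $V$ be as in Theorem \ref{main} and $V_j:=V\cap\{x_j=0\}$. Then $V_j$ is integral and has finitely many singular points. For $i\neq j$, the set $V_i\cap V_j$ has codimension $2$ in $V$.
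\end{lem}
\begin{proof}
Since $V$ is non-diagonal, all $d_i\geq2$. Along a complete curve of singular points of $V_j$, the differential $dx_j$ would be a nowhere vanishing section of the twisted conormal bundle $\bigoplus_i\O_V(1-d_i)$. This is impossible, as each summand has negative degree on the curve. Thus $V_j$ is a complete intersection of dimension at least $3$ with isolated singularities, so it is normal and connected. If $V_i=V_j$, then $x_i/x_j$ is constant on $V$, which contradicts non-diagonality.
\end{proof}

\section{Equidistribution properties for polynomial sequences}\label{s:eq}

\subsection{Negligible polynomials}
To keep the order of the parameters manageable, we work in a countably saturated nonstandard extension. We write $\st$ for the standard part. Implied constants are standard.

\begin{defn}[Negligible polynomials]
Let $N$ be an infinite integer. A polynomial $\sum_\alpha p_\alpha v^\alpha$ of standard degree, with coefficients in $\ns\R$, is \emph{negligible} if
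$$p_\alpha\in\Q\cdot\ns\Z+O(N^{-|\alpha|})\quad\text{for all }\alpha\neq0,$$
where $|\alpha|$ is the total degree of $v^\alpha$.
\end{defn}

This notion is unchanged if $N$ is replaced by $N'\asymp N$. Negligible polynomials form a vector space over $\Q$. They are preserved by every substitution $v\mapsto Av+u$, where $A$ is a standard rational matrix and $u$ has entries in $\Q\cdot\ns\Z$ of size $O(N)$.

Our nilmanifolds $G/\Gamma$ are standard and filtered, with $G$ connected and simply connected. A \emph{horizontal character} is a continuous homomorphism $\eta\colon G\to\R$ with $\eta(\Gamma)\subseteq\Z$. An internal polynomial sequence $g$ is \emph{irrational} if $\eta\circ g$ is not negligible for any horizontal character $\eta\neq0$. This property survives passing to a subgroup of finite index in $\Gamma$.

\subsection{The inverse, Leibman and factorization theorems}
The first result is the multi-dimensional form of the theorem of Green, Tao and Ziegler \cite{GTZ}; see \cite{Sz} and \cite[Theorem 8.5]{S}.

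\begin{thm}[Inverse theorem]\label{inverse}
For $s\geq2$, $D\geq1$ and $\e>0$, there are $c>0$ and a nilmanifold $G/\Gamma$ of degree at most $s-1$ with the following property. If $N$ is large, $|h|\leq1$ and $\|h\|_{U^s([N]^D)}\geq\e$, then $|\E_{z\in[N]^D}h(z)\Psi(g(z)\Gamma)|\geq c$ for some polynomial sequence $g$ and some $\Psi$ of Lipschitz norm at most $1$.
\end{thm}

The next one follows by transfer from \cite[Theorem 8.6]{GT1}, in the case of equal side lengths.

\begin{thm}[Quantitative Leibman theorem]\label{Lei}
Given $G/\Gamma$ and standard $m\geq1$, $\e>0$, there is a finite set $\Xi$ of non-zero horizontal characters with the following property. Let $B\subseteq\ns\Z^m$ be a cube of side $\asymp N$, within distance $O(N)$ of the origin. If $g$ is an internal polynomial sequence, $\Psi$ is internal of Lipschitz norm at most $1$, and $|\E_{v\in B}\Psi(g(v)\Gamma)-\int\Psi|>\e$, then $\eta\circ g$ is negligible for some $\eta\in\Xi$.
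\end{thm}

The last one is the limit form of the factorization theorem of \cite[Sections 9--10]{GT1}; see \cite[Appendix D]{GTZ}.

\begin{thm}[Factorization theorem]\label{fact}
For every internal polynomial sequence $g\colon\ns\Z^D\to\ns G$ there are a standard $M$ and a factorization $g=g^{\rm sm}g'g^{\rm rat}$ into polynomial sequences such that
\begin{enumerate}[(i)]
\item on $[N]^D$, $g^{\rm sm}$ stays within distance $M$ of the identity and is $M/N$-Lipschitz for a fixed right invariant metric;
\item $g'$ takes values in an $M$-rational connected subgroup $G'$ and is irrational in $G'/(G'\cap\Gamma)$;
\item $g^{\rm rat}(z)\Gamma$ is $M$-rational and depends only on $z$ modulo $M!$.
\end{enumerate}
\end{thm}

For each $M$ there are finitely many $M$-rational subgroups of $G$ and $M$-rational points of $G/\Gamma$.

\section{Description of a special ruled surface in $V$}\label{s:surf}

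\begin{thm}[Existence of a ruled surface]\label{surface}
Let $V$ be as in Theorem \ref{main}, and suppose that it satisfies Rado's condition. Then there are $a_j,b_j\in\overline{\Q}[t]$ satisfying (a)--(d) such that $(L_1,\dots,L_s)$ satisfies the equations of $V$ identically.
\end{thm}

\begin{proof}
Once the degrees are fixed, the requirements define a constructible set over $\overline\Q$ in the space of coefficients. So it is enough to find complex polynomials. Write $\Delta:=\sum_id_i$.

\textbf{Step 1: the exceptional sets.}
By Section \ref{s:lines} and Lemma \ref{coord}, there is a dense open $V^\circ\subseteq V$ such that for $x\in V^\circ$, every line in $\mathcal L_x$ is free, and some line in $\mathcal L_x$ misses all the sets $V_i\cap V_j$, $i\neq j$. For such $x$, the scheme $\mathcal L_x$ is a smooth complete intersection of dimension $s-2-\Delta\geq2$, hence irreducible.

Let $\Sigma$ be the closure of the union of the sets $V_i\cap V_j$, the singular points of each $V_j$, and the non-free lines of the smooth locus of each $V_j$. It has codimension at least $2$ in $V$. Let $x\in V_j\setminus\Sigma$. Only finitely many lines through $x$ meet the singular locus of $V_j$. Every other line $\ell\subseteq V_j$ through $x$ is free in $V_j$, so these lines form a family of dimension $s-3-\Delta$. They are also free in $V$, by the exact sequence
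$$0\to N_{\ell/V_j}\to N_{\ell/V}\to\O_\ell(1)\to0 .$$

\textbf{Step 2: choosing $a$.}
Fix distinct $t_1,\dots,t_s\in\C$. Let $U$ be the set of $(p_1,\dots,p_s)\in(V^\circ)^s$ such that $\det(x_j(p_i)^e)_{i,j}\neq0$ for $1\leq e\leq s-1$. It is non-empty because $V$ is irreducible and non-diagonal. The variety $V$ is rationally connected. Apply Lemma \ref{section} to $V\times\P^1$ and $B=\Sigma\times\P^1$, prescribing at $\infty$ the arc of Lemma \ref{arc}, with $\tau=1/t$, to an order exceeding every $v_j$. We obtain a map $a=(a_1:\dots:a_s)\colon\P^1\to V$, where the $a_j$ are polynomials with no common root.

If $v_{j_0}=0$, then $a_j/a_{j_0}=t^{-v_j}(1+O(1/t))$. So all the $a_j$ have the same leading coefficient, and we rescale to get (a). The choice of $U$ makes $a_1^e,\dots,a_s^e$ linearly independent. Setting $y=0$, this gives (d) for every choice of $b$.

\textbf{Step 3: the family of lines through $a(t)$.}
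Complete $a$ to a basis of the module $\C[t]^s$. For each $t\in\A^1$, this identifies the lines of $\P^{s-1}$ through $a(t)$ with a fixed $\P^{s-2}$. Let $Z$ be the finite set of roots of $a_1\cdots a_s$. For $\zeta\in Z$ there is exactly one $j$ with $a_j(\zeta)=0$, and we let $B_\zeta$ be the set of lines in $V_j$ through $a(\zeta)$.

By Step 1 and Bertini's theorem, a general hyperplane $H\subseteq\P^{s-2}$ has the following properties:
\begin{itemize}
\item it is transversal to the locus of free lines in $\mathcal L_{a(t)}$ for $t\in Z\cup\{t_1\}$;
\item for $\zeta\in Z$, the set $H\cap B_\zeta$ consists of free lines of $V$ and has dimension at most $s-4-\Delta$;
\item some line in $H\cap\mathcal L_{a(t_1)}$ misses all the sets $V_i\cap V_j$.
\end{itemize}
Let $\mathcal Y\subseteq\A^1\times H$ be the family with fibers $H\cap\mathcal L_{a(t)}$. The map $\mathcal Y\to\A^1$ is smooth over a neighborhood of $t_1$, and at every point of $B':=\bigcup_{\zeta\in Z}\{\zeta\}\times(H\cap B_\zeta)$. Its fibers near $t_1$ are smooth complete intersections in $H\cong\P^{s-3}$ of dimension $s-3-\Delta\geq1$. Their degrees sum to $\sum_id_i(d_i+1)/2\leq s-3$, so they are rationally connected.

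\textbf{Step 4: choosing $b$.}
Let $Y_0$ be the closure in $\P^1\times H$ of the component of $\mathcal Y$ which dominates $\A^1$. It has dimension $s-2-\Delta$. The closed set $B'\cap Y_0$ lies in its smooth locus and has codimension at least $2$. Let $Y\to Y_0$ be a resolution which is an isomorphism over the smooth locus. Lemma \ref{section} gives a section of $Y$ which avoids $B'$, and whose line at $t_1$ misses all the sets $V_i\cap V_j$.

Represent this section by $b\in\C[t]^s$, so that $a(t)$ and $b(t)$ span the chosen line for every $t\in\C$. If $a_j(\zeta)=b_j(\zeta)=0$, then the line at $\zeta$ belongs to $B_\zeta$, which was excluded. This proves (b). The line at $t_1$ has no point with $x_i=x_j=0$, so $(a_ib_j-a_jb_i)(t_1)\neq0$. This proves (c).
\end{proof}

\section{Multi-linear averages along families of lines}\label{s:av}
Throughout this section, $K$, $a_j$, $b_j$ and $E$ are as in Theorem \ref{pattern}, and $w_j:=\deg a_j$.

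\subsection{A structure theorem for the dilates of $E$}
There is a hyperfinite set $\Phi\subseteq\ns K^{\times}$ in which $\ns E$ has density with standard part $\delta>0$, and such that $|z\Phi\triangle\Phi|/|\Phi|$ is infinitesimal for each standard $z\neq0$. By overspill, there is an infinite integer $I$ such that the latter holds for all $z\in\ns\O$ with $0<|z|\leq4^I$. Put
$$\Omega:=\Phi\times\{I+1,\dots,2I\},$$
with its Loeb probability measure $\mu$. For $\omega=(k,i)$, let $N_\omega:=2^i$ and $R_\omega:=[N_\omega]^D\subseteq\ns\O$.

A \emph{family} is an internal collection $h=(h_\omega)_{\omega\in\Omega}$ of real functions on the boxes $R_\omega$, bounded by a standard constant. We set $h_\omega(z):=0$ if $\omega\notin\Omega$ or $z\notin R_\omega$. Define
$$\langle h,h'\rangle:=\st\E_\omega\E_{z\in R_\omega}h_\omega(z)h'_\omega(z),\qquad\|h\|_2^2:=\langle h,h\rangle,\qquad\|h\|_U:=\st\E_\omega\|h_\omega\|_{U^s(R_\omega)}.$$
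The family of interest is $f_{(k,i)}(z):=\mathbf 1_{\ns E}(kz)$. Averaging first over $k$, we see that $\langle f,1\rangle=\delta$.

\begin{defn}[Nil families]
A family $F$ is a \emph{nil family} if $F_\omega(z)=\Psi_\omega(g_\omega(z)\Gamma)$, where $G/\Gamma$ is a standard nilmanifold of degree at most $s-1$, the polynomial sequences $g_\omega$ and the functions $\Psi_\omega$ depend internally on $\omega$, and the Lipschitz norms of the $\Psi_\omega$ are bounded by a standard constant.
\end{defn}

Nil families form a real vector space which is closed under truncation to $[0,1]$.

\begin{lem}[Structure theorem]\label{structure}
For every $\e>0$ there is a $[0,1]$-valued nil family $F$ with $\langle F,1\rangle\geq\delta-\e$ and the following property. For every $\e'>0$ there is a $[0,1]$-valued nil family $F'$ with $\|F-F'\|_2\leq\e$ and $\|f-F'\|_U\leq\e'$.
\end{lem}
\begin{proof}
Let $\rho$ be the infimum of $\|f-F\|_2^2$ over all nil families. Truncation does not increase this distance, so we may fix a $[0,1]$-valued $F$ with $\|f-F\|_2^2\leq\rho+\e^2/4$. By the parallelogram law, every nil family $F'$ obeying the same bound satisfies $\|F-F'\|_2\leq\e$.

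Suppose that $F'$ is $[0,1]$-valued and $\|f-F'\|_U>\e'$. Then $\|f_\omega-F'_\omega\|_{U^s(R_\omega)}>\e'/2$ for a proportion at least $\e'/2$ of the $\omega$. By Theorem \ref{inverse} and transfer, there is a nil family $F''$ with $|F''|\leq1$ and $\langle f-F',F''\rangle\geq c$, where $c=c(\e')>0$. Hence
$$\rho\leq\|f-F'-cF''\|_2^2\leq\|f-F'\|_2^2-c^2 .$$
So every $[0,1]$-valued $F'$ with $\|f-F'\|_2^2<\rho+\min\{c^2,\e^2/4\}$ is as required. Finally, $|\langle f-F',1\rangle|\ll\|f-F'\|_U$, and letting $\e'\to0$ gives $\langle F,1\rangle\geq\delta-\e$.
\end{proof}

\subsection{The averages}
By (b), there are $u_j,u_j'\in K[t]$ with $u_ja_j+u_j'b_j=1$. Call a standard integer $Q\geq2$ \emph{admissible} if all the coefficients of $a_j,b_j,u_j,u_j'$ lie in $Q^{-1}\O$. For such $Q$, define
$$S(k,i):=(k/Q,\,i+Q).$$
Up to null sets, $S$ is an invertible measure preserving transformation of $(\Omega,\mu)$. For $c=(c',c'')$ in $\mathcal C:=(\O/Q\O)\times\{0,\dots,Q-1\}^D$, define the \emph{cell}
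$$C_{\omega,c}:=\bigl\{z\in\ns\O\colon z\equiv c'\bmod Q,\ \ Qz/N_\omega\in c''+(0,1]^D\bigr\}.$$
The cells partition $R_\omega$ into sets of asymptotically equal size.

Let $n\geq2$ be a standard integer, and write $o_n(1)$ for a quantity which tends to $0$ as $n\to\infty$ with $Q$ fixed. Put $T:=2^{Qn}$ and
$$\mathcal T:=\{Q^{-n}\tau\colon\tau\in\O,\ \tau\equiv1\bmod Q,\ |\tau-T|\leq T/n\}.$$
This is a finite grid in $\Q^D$ whose number of points on each side tends to infinity with $n$. For $t\in\mathcal T$, put
$$\alpha_j:=Q^{w_jn}a_j(t),\qquad\beta_j:=Q^{w_jn+m}b_j(t),$$
where $m$ is so large that $\beta_j\in Q\O$ for all $j$ and $t\in\mathcal T$. Since $a_j$ is monic and $Q^n/T\leq2^{-n}$, we have
\begin{equation}\label{monic}
\alpha_j\in1+Q\O,\qquad|T^{-w_j}\alpha_j-1|=o_n(1).
\end{equation}
At a prime not dividing $Q$, the identity $u_ja_j+u_j'b_j=1$ shows that $\alpha_j$ or $\beta_j$ is a unit. At a prime dividing $Q$, $\alpha_j$ is a unit. Therefore
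\begin{equation}\label{coprime}
Q\alpha_j\O+\beta_j\O=Q\O .
\end{equation}
The elements of $\mathcal T$ tend to infinity with $n$. So by (c) we may assume, and always do, that $n$ is large enough for $\alpha_i\beta_j\neq\alpha_j\beta_i$ to hold whenever $i\neq j$.

Choose a standard $\kappa>0$ such that $|\beta_jy|\leq1/n$ for all $j$, all $t\in\mathcal T$ and all $y\in K\otimes\R$ with $|y|\leq\kappa$. Write $\omega_j:=S^{w_jn}\omega$ and $z_j:=\alpha_jx+\beta_jy$. For families $h_1,\dots,h_s$, define
$$\Lambda_{Q,n}(h_1,\dots,h_s):=\st\,\E_{\omega\in\Omega}\,\E_{c\in\mathcal C}\,\E_{t\in\mathcal T}\ \E_{x\in C_{\omega,c}}\,\E_{y\in\ns\O,\,|y|\leq\kappa N_\omega}\ \prod_{j=1}^sh_{j,\omega_j}(z_j).$$
This counts the patterns we want: if $\omega=(k,i)$, then
\begin{equation}\label{meaning}
f_{\omega_j}(z_j)\neq0\quad\Longrightarrow\quad L_j(kx,kQ^my,t)=kQ^{-w_jn}z_j\in\ns E .
\end{equation}

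\begin{lem}[Distribution of one coordinate]\label{marginal}
Uniformly in $\omega,c,t$, the law of $z_j$ is within $o_n(1)$, in total variation, of the uniform law on $C_{\omega_j,c}$. Consequently, uniformly over families bounded by $1$,
$$|\Lambda_{Q,n}(h_1,\dots,h_s)|\leq\min_j\|h_j\|_2+o_n(1).$$
\end{lem}
\begin{proof}
By \eqref{monic} and \eqref{coprime}, the map $(x,y)\mapsto z_j$ sends $(c'+Q\O)\times\O$ onto $c'+Q\O$. Its fibers are cosets of one standard lattice of rank $D$. Since $N_\omega$ is infinite, counting lattice points in the fibers shows that the law of $z_j$ is, up to an infinitesimal error, the discretization on $c'+Q\ns\O$ of its law for real uniform $x$ and $y$.

Now $N_{\omega_j}=T^{w_j}N_\omega$. For fixed real $y$, the variable $z_j/N_{\omega_j}$ is uniform on the image of the cube $(c''+(0,1]^D)/Q$ under an affine map. This map tends to the identity as $n\to\infty$, by \eqref{monic} and the choice of $\kappa$. This proves the first claim. The second follows because $S$ preserves $\mu$.
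\end{proof}

\begin{lem}[Control by the Gowers norm]\label{gvn}
For all $Q,n$ and $\e>0$ there is $\e'>0$ such that, if the families $h_j$ are bounded by $1$ and $\min_j\|h_j\|_U\leq\e'$, then $|\Lambda_{Q,n}(h_1,\dots,h_s)|\leq\e$.
\end{lem}
\begin{proof}
Here the constants depend on $Q$ and $n$. Fix $\omega,c,t$. Take a prime $p\asymp N_\omega$ so large that reduction modulo $p$ is injective on a box containing all the $x,y,z_j$ and $R_{\omega_j}$. The average over $x,y$ is $O(1)$ times an average over $(\ns\O/p)^2$ with a cutoff. The cutoff is a product of indicator functions of progressions in $\ns\Z/p$. Up to an $L^1$ error $\e_1$, it is therefore a combination of characters whose coefficients have $\ell^1$ norm $O_{\e_1}(1)$.

The numbers $\alpha_i\beta_j-\alpha_j\beta_i$ are standard and non-zero, so they are units modulo $p$. Hence each character of $(x,y)$ is a character of $z_1$ times a character of $z_2$, and can be absorbed in $h_1$ and $h_2$ without changing their $U^s$ norms. Applying the Cauchy--Schwarz inequality along the directions $(\beta_i,-\alpha_i)$, $i\neq j$, bounds the average over $x,y$ by
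$$O(\e_1)+O_{\e_1}\bigl(\|h_{j,\omega_j}\|_{U^s(R_{\omega_j})}\bigr).$$
Average this over $\omega,c,t$, and choose first $\e_1$ and then $\e'$.
\end{proof}

\subsection{The averages of a nil family}
We first put (d) into the form in which it is used.

\begin{lem}[Absence of polynomial relations]\label{indep}
Let $1\leq e\leq s-1$, and let $q_1,\dots,q_s$ be rational forms of degree $e$ on $K=\Q^D$, not all zero. Then $\sum_jq_j(L_j(x,y,t))$ does not vanish identically on $K^3$.
\end{lem}
\begin{proof}
Write $q_j(z)=\sum_\nu c_{j,\nu}\prod_\sigma\sigma(z)^{\nu_\sigma}$, where $\sigma$ runs over the embeddings of $K$ in $\C$ and $\sum_\sigma\nu_\sigma=e$. The image of $K^3$ under all the embeddings is Zariski dense in $\C^{3D}$. So if the sum vanishes, comparing the degrees in the pairs $(x_\sigma,y_\sigma)$ gives, for each $\nu$,
$$\sum_jc_{j,\nu}\prod_\sigma L_j^\sigma(x_\sigma,y_\sigma,t_\sigma)^{\nu_\sigma}=0$$
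in independent variables. Pick $\sigma$ with $\nu_\sigma\geq1$, and specialize the other variables so that none of their factors vanishes. By (d), all the $c_{j,\nu}$ are zero.
\end{proof}

\begin{prop}[Only the local means matter]\label{nil}
Let $F$ be a $[0,1]$-valued nil family and $\e>0$. There is an admissible $Q$ such that, with $\theta(\omega,c):=\st\E_{z\in C_{\omega,c}}F_\omega(z)$, for all sufficiently large $n$ we have
$$\Bigl|\Lambda_{Q,n}(F,\dots,F)-\E_{c\in\mathcal C}\int_\Omega\prod_{j=1}^s\theta(S^{w_jn}\omega,c)\,d\mu(\omega)\Bigr|\leq\e .$$
\end{prop}

\begin{proof}
Put $\e_1:=\e/(10s)$. We may assume that the $\Psi_\omega$ take values in $[0,1]$.

\textbf{Step 1: factorizing the polynomial sequences.}
Let $\Omega_M$ be the set of $\omega$ for which $g_\omega$ has a factorization as in Theorem \ref{fact}, with parameters $M$ and $N_\omega$. Irrationality is a countable conjunction of internal conditions. So by saturation $\Omega_M$ is a countable intersection of internal sets, and is measurable. These sets increase to $\Omega$. Fix $M$ with $\mu(\Omega_M)\geq1-\e_1$.

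Let $Q$ be an admissible multiple of $M!$, let $\omega\in\Omega_M$, and pick $z_0\in C_{\omega,c}$. On this cell, $g_\omega^{\rm rat}(z)\Gamma$ is a constant $\gamma\Gamma$, with $\gamma$ in a finite set depending only on $M$. The function
$$\Psi_{\omega,c}(u):=\Psi_\omega\bigl(g_\omega^{\rm sm}(z_0)\,u\,\gamma\Gamma\bigr),\qquad u\in\ns G',$$
descends to the nilmanifold $X_{\omega,c}:=G'/(G'\cap\Gamma\cap\gamma\Gamma\gamma^{-1})$, in which $g'_\omega$ is irrational. These nilmanifolds belong to a finite list, and the $\Psi_{\omega,c}$ have bounded Lipschitz norms. Neither the list nor the bound depends on $Q$. Since $g_\omega^{\rm sm}$ varies by $O(M/Q)$ on a cell, we can fix $Q$ so large that
\begin{equation}\label{approx}
|F_\omega(z)-\Psi_{\omega,c}(g_\omega'(z))|\leq\e_1\qquad(\omega\in\Omega_M,\ z\in C_{\omega,c}).
\end{equation}
By Theorem \ref{Lei}, the restriction of $g'_\omega$ to the cell is equidistributed in $X_{\omega,c}$. Hence
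\begin{equation}\label{mean}
\Bigl|\theta(\omega,c)-\st\int\Psi_{\omega,c}\Bigr|\leq\e_1 .
\end{equation}

\textbf{Step 2: the obstruction on one line.}
Fix $n$, $c$ and an $\omega$ such that all the $\omega_j$ lie in $\Omega_M$. The other $\omega$ form a set of measure at most $s\e_1$. Since $N_{\omega_j}\asymp N_\omega$, negligibility has the same meaning at all these scales. Call $t\in\mathcal T$ \emph{bad} if
$$\Bigl|\E_{x,y}\prod_j\Psi_{\omega_j,c}\bigl(g'_{\omega_j}(z_j)\bigr)-\prod_j\int\Psi_{\omega_j,c}\Bigr|>2\e_1 .$$
Write $x=c'+Qx'$. Up to an arbitrarily small proportion, the range of $(x',y)$ is a disjoint union of cubes of side $\asymp N_\omega$. If $t$ is bad, the discrepancy exceeds $\e_1$ on one of them. Apply Theorem \ref{Lei} on $\prod_jX_{\omega_j,c}$. We get a horizontal character $\eta=(\eta_1,\dots,\eta_s)\neq0$ such that $\sum_j\eta_j(g'_{\omega_j}(z_j))$ is negligible in $(x,y)$. It lies in a set $\Xi$ which does not depend on $t$, and whose size is bounded independently of $n,\omega,c$. Put $p_j(z):=\eta_j(g'_{\omega_j}(Q^{w_jn}z))$. After rescaling $y$, we find that
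\begin{equation}\label{rel}
\sum_jp_j(L_j(x,y,t))\ \text{ is a negligible polynomial in }(x,y).
\end{equation}

\textbf{Step 3: each obstruction occurs on few lines.}
Fix $\eta\in\Xi$. The polynomials $p_j$ do not depend on $t$, and by irrationality one of them is not negligible. So one of its coefficients, of some degree $1\leq e\leq s-1$, lies outside the $\Q$-subspace $W:=\Q\cdot\ns\Z+O(N_\omega^{-e})$ of $\ns\R$. Choose a $\Q$-linear map $\lambda\colon\ns\R\to\Q$ which vanishes on $W$ but not on this coefficient. Applying $\lambda$ to the degree $e$ coefficients of each $p_j$, we obtain rational forms $q_j$, not all zero.

For fixed $t\in K$, the maps $(x,y)\mapsto L_j(x,y,t)$ are $\Q$-linear, so substituting them commutes with $\lambda$. Thus \eqref{rel} implies that $\sum_jq_j(L_j(x,y,t))=0$ for all $x,y\in K$. By Lemma \ref{indep}, this confines $t$ to the zero set of a non-zero polynomial on $\Q^D$, whose degree is bounded in terms of $s$ and the degrees of the $a_j,b_j$. Such a set contains a proportion $o_n(1)$ of the grid $\mathcal T$. Summing over $\Xi$, the proportion of bad $t$ is $o_n(1)$, uniformly in $\omega$ and $c$.

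\textbf{Step 4: finishing the proof.}
By Lemma \ref{marginal}, all the $z_j$ lie in their cells $C_{\omega_j,c}$, except with probability $o_n(1)$. Combining \eqref{approx} and \eqref{mean} with Steps 2 and 3, the difference in the statement is at most $(3s+2)\e_1+o_n(1)$. This is less than $\e$ for large $n$.
\end{proof}

\section{Partition regularity properties}\label{s:pr}

\subsection{Proof of Theorem \ref{pattern}}
Szemer\'edi's theorem provides $c_0=c_0(\delta,w_1,\dots,w_s)>0$ with the following property. For every measure preserving transformation $S$ of a probability space, and every measurable $\theta$ with $0\leq\theta\leq1$ and $\int\theta\geq\delta/2$, there is $n\geq1$ with
\begin{equation}\label{sz}
\int\prod_j\theta\circ S^{w_jn}\geq c_0 .
\end{equation}
Indeed, the set $\{\theta\geq\delta/4\}$ has measure at least $\delta/4$, and one applies the finite form of the theorem to its return times. Replacing $S$ by its powers shows that \eqref{sz} holds for arbitrarily large $n$.

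Put $\e:=\min\{\delta/2,\,c_0/(10s)\}$, and make the following choices in order.
\begin{enumerate}[(1)]
\item Take $F$ from Lemma \ref{structure}.
\item Take $Q$ and $\theta$ from Proposition \ref{nil}. The integral of $\theta$ over $\Omega\times\mathcal C$ is $\langle F,1\rangle\geq\delta/2$.
\item Take $n$ satisfying \eqref{sz} on $\Omega\times\mathcal C$, so large that Proposition \ref{nil} applies and the error in Lemma \ref{marginal} is at most $\e$.
\item Take $\e'$ from Lemma \ref{gvn}, and then $F'$ from Lemma \ref{structure}.
\end{enumerate}
We have $\Lambda_{Q,n}(F,\dots,F)\geq c_0-\e$. Replacing $F$ by $F'$, one argument at a time, costs at most $2s\e$ by Lemma \ref{marginal}. Replacing $F'$ by $f$ costs at most $s\e$ by Lemma \ref{gvn}. Hence
$$\Lambda_{Q,n}(f,\dots,f)\geq c_0-(3s+1)\e>0 .$$
For each $t\in\mathcal T$ the linear forms $L_j(\cdot,\cdot,t)$ are pairwise non-proportional, so two of the values in \eqref{meaning} coincide only for an infinitesimal proportion of the pairs $(x,y)$. Thus $\ns E$ contains the pattern, with pairwise distinct entries. By transfer, so does $E$.\qed

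\subsection{Necessity of Rado's condition}

\begin{prop}\label{nec}
Every projective variety which is partition regular over $\C$ satisfies Rado's condition.
\end{prop}
\begin{proof}
Consider the characters $z/|z|$ and $|z|^{iq}$, $q\in\Q$, of $\C^{\times}$. Given finitely many of them, color $z$ according to the short arcs in which their values lie. By partition regularity and saturation, there is a point $x$ of $\ns V$, with non-zero coordinates, such that $\st\psi(x_i)=\st\psi(x_j)$ for all $i,j$ and all these characters $\psi$. They separate the points of $\C^{\times}$. So if the monomials $x^m$ and $x^{m'}$ have the same degree and $|x^m|\asymp|x^{m'}|$, then $\st(x^m/x^{m'})=1$.

Let $\mathcal G$ be a finite homogeneous universal Gr\"obner basis of the ideal of $V$ \cite[Chapter 1]{St}. For every $w$, the forms $\ini_w(P)$, $P\in\mathcal G$, generate the $w$-initial ideal. The numbers $-\log|x_j|$ define elements of the ordered $\Q$-vector space $\ns\R/O(1)$. A finite system of homogeneous linear equations and strict inequalities with integer coefficients, which is solvable in such a space, is solvable in $\Z$. So there is $w\in\Z^s$ such that, for the monomials occurring in $\mathcal G$, we have $w\cdot m\leq w\cdot m'$ if and only if $x^{m'}=O(|x^m|)$.

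For $P\in\mathcal G$, divide the equation $P(x)=0$ by a monomial of $P$ of least weight and take standard parts. This gives $\ini_w(P)(1,\dots,1)=0$.
\end{proof}

\subsection{Proofs of Theorem \ref{main} and its applications}

\begin{proof}[Proof of Theorem \ref{main}]
The implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) are immediate, and (i)$\Rightarrow$(iv) is Proposition \ref{nec}. Assume (iv), and let $K_0$ be generated by the coefficients of the polynomials in Theorem \ref{surface}. Conditions (a)--(d) hold over every $K\supseteq K_0$, so Theorem \ref{pattern} gives (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{form}]
A diagonal form with at least three terms is irreducible, and one with at most two terms is a product of linear forms. So an irreducible form of degree at least $2$ which is not itself diagonal divides no non-zero diagonal form. Thus the hypersurface $P=0$ is non-diagonal. Since $\ini_w$ is multiplicative, Rado's condition says that $\ini_w(P)(1,\dots,1)=0$ for some $w$. The polynomials $\ini_w(P)$ are exactly the restrictions of $P$ to the non-empty faces of its Newton polytope. Now apply Theorem \ref{main}.
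\end{proof}

\begin{proof}[Proof of Corollary \ref{four}]
Take $a=(t^2+\tfrac32,\,t^2-\tfrac32,\,t,\,t)$ and $b=(t,t,4,-2)$. Then
$$L_1^2-L_2^2=6tx(tx+y)=(L_3+L_4)(L_3+2L_4).$$
Conditions (a)--(c) are immediate. The image of $(L_1,\dots,L_4)$ is dense in the quadric, which is irreducible and, by the previous proof, non-diagonal. This gives (d), and Theorem \ref{pattern} applies with $K=\Q$.
\end{proof}

\end{document}
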